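# A short proof of the Guivarc'h–Le Page theorem on the tails of affine stochastic recursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the recursion $x_{n+1}=A_{n+1}x_n+B_{n+1}$ in $\mathbb R^d$, with i.i.d. coefficients and a strongly irreducible, proximal linear part. We give a short, self-contained proof that its stationary law is homogeneous at infinity. We also identify the tail measure and decide which of its coefficients are positive. The proof uses a truncation identity, a maximum principle and one subharmonic function. It needs no renewal theorem and no spectral gap, and it works under the moment assumptions of Guivarc'h's original statement.

## 1. Introduction

### 1.1. The theorem

Let $V=\mathbb R^d$ with $d\ge2$, and let $S$ be its unit sphere. For $a\in GL(V)$ and $u\neq 0$ write $a\cdot u=au/|au|$. Let $(A,B),(A_1,B_1),\dots$ be i.i.d. in $GL(V)\times V$ with law $\eta$, and let $\mu$ be the law of $A$. We identify $(a,b)$ with the map $x\mapsto ax+b$. The closed semigroups generated by the supports of $\eta$ and $\mu$ are $T_\eta$ and $T_\mu$. Put
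$$\Pi_n=A_1\cdots A_n,\qquad Y_n=\sum_{i=1}^n\Pi_{i-1}B_i,\qquad k(s)=\lim_n\big(\mathbb E\|\Pi_n\|^s\big)^{1/n}=\inf_n\big(\mathbb E\|\Pi_n\|^s\big)^{1/n}.$$

An endomorphism $a$ is *proximal* if it has an algebraically simple eigenvalue $\rho(a)$ that is larger in modulus than all its other eigenvalues. We assume condition i.p. and hypothesis (C) of [G], in the following form.

* **(H1)** $T_\mu$ contains a proximal element and preserves no finite union of nonzero proper subspaces.
* **(H2)** $\lim_n\frac1n\mathbb E\log\|\Pi_n\|<0$, and $k(\chi)=1$ for some $\chi>0$.
* **(H3)** $\mathbb E\|A\|^\chi\log^+\|A\|<\infty$ and $\mathbb E|B|^\chi<\infty$.
* **(H4)** $T_\eta$ has no fixed point in $V$.

By (H2), $\mathbb E\|\Pi_n\|^\varepsilon<1$ for some $n$ and all small $\varepsilon>0$. Since $\log k$ is convex,
$$k(s)<1\qquad(0<s<\chi).\tag{1}$$
Hence $\Pi_n\to0$ and $Y_n$ converges, almost surely. The law $\nu$ of $\lim Y_n$ is the unique stationary law, and it has finite moments of all orders $s\in(0,\chi)$.

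We use the following notation.

* $Z=\operatorname{supp}\nu$, and $\operatorname{Co}Z$ is its convex hull.
* $Z_\infty\subset S$ is the set of limits of $z_n/|z_n|$, where $z_n\in Z$ and $|z_n|\to\infty$.
* $\Lambda\subset S$ is the closure of the set of unit dominant eigenvectors of proximal elements of $T_\mu$.
* $\ell^\chi(dt)=t^{-\chi-1}dt$ on $(0,\infty)$. We identify $V\setminus\{0\}$ with $S\times(0,\infty)$.

An *eigenmeasure* is a probability $\sigma$ on $S$ with $\Phi\sigma=\sigma$, where
$$(\Phi\sigma)(\psi)=\int\mathbb E\big[|Au|^\chi\,\psi(A\cdot u)\big]\,\sigma(du).$$
For a measure $\lambda$ and a function $\varphi$ on $V\setminus\{0\}$, set
$$(D_t\lambda)(\varphi)=t^\chi\int\varphi(x/t)\,\lambda(dx),\qquad \|\varphi\|_*=\sum_{j\in\mathbb Z}2^{-j\chi}\sup_{2^j\le|x|\le2^{j+1}}|\varphi(x)|.$$
Let $\nu_t=D_t\nu$, regarded as a measure on $V\setminus\{0\}$.

We are in **Case II** if $T_\mu$ preserves a closed convex cone $\mathcal C\ne\{0\},V$, and in **Case I** otherwise. We shall prove the following descriptions along the way.

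* In Case I, $\Lambda$ is the only $T_\mu$-minimal subset of $S$, and there is a unique eigenmeasure $\sigma$.
* In Case II, there are exactly two minimal sets, $\Lambda^+\subset\mathcal C$ and $\Lambda^-=-\Lambda^+$, and their union is $\Lambda$. There are exactly two extremal eigenmeasures $\sigma^\pm$, with supports $\Lambda^\pm$.

**Theorem** ([G, Theorem 6.2]). *Assume (H1)–(H4). There is a nonzero finite measure $\nu_\infty$ on $S$ such that*
$$\lim_{t\to\infty}\nu_t(\varphi)=(\nu_\infty\otimes\ell^\chi)(\varphi)$$
*for every Borel function $\varphi$ with $\|\varphi\|_*<\infty$ whose set of discontinuities is $\nu_\infty\otimes\ell^\chi$-null. Up to replacing $\mathcal C$ by $-\mathcal C$, there are three possibilities.*

* ***Case I.*** *Then $\operatorname{Co}Z=V$ and $\nu_\infty=C\sigma$ with $C>0$.*
* ***Case II.1:*** *$Z_\infty\supset\Lambda$. Then $\operatorname{Co}Z=V$ and $\nu_\infty=C_+\sigma^++C_-\sigma^-$ with $C_+,C_->0$.*
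* ***Case II.2:*** *$Z_\infty\not\supset\Lambda^-$. Then $\operatorname{Co}Z\ne V$ and $\nu_\infty=C_+\sigma^+$ with $C_+>0$.*

In [G], the objects $\Lambda,\Lambda^\pm,\sigma,\sigma^\pm$ are called $\Lambda_1,\Lambda_1^\pm,\nu_1,\nu_1^\pm$. The cases are phrased there using the closure $\Lambda^a(T_\eta)$ of the set of fixed points of contracting elements of $T_\eta$. This set equals $Z$ by Lemma 3. Our test functions include every $\varphi$ for which $|x|^{-\chi}\varphi(x)$ is directly Riemann integrable in the sense of [G, Definition 6.1].

### 1.2. Earlier work

Kesten [K1] proved power-law tails for nonnegative matrices, using his Markov renewal theorem [K2]. Goldie [Go] gave the standard treatment of $d=1$. Tails of linear functionals for invertible matrices were studied, under additional hypotheses, in [SGL] and [AM]. See also [BDM, §4.4].

The paper [G] states the theorem and outlines a proof. The simplest complete proof I know under (H1) is that of Guivarc'h and Le Page [GL, Theorem C and §5]. It assumes in addition that, for some $\varepsilon>0$,
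$$\mathbb E|B|^{\chi+\varepsilon}<\infty,\qquad\mathbb E\,\|A\|^\chi\max(\|A\|,\|A^{-1}\|)^\varepsilon<\infty.$$
That proof, developed in a paper of 72 pages, uses:

* a spectral gap on Hölder spaces;
* simplicity of the top Lyapunov exponent under a tilted Markov measure;
* Kesten's renewal theorem and a Choquet–Deny property;
* for positivity, Kac's recurrence theorem for a dual walk.

Two parts of the theory have been simplified separately. Mentemeier [M] shortened Kesten's Choquet–Deny lemma. Buraczewski and Damek [BD] gave a simple proof of positivity for $d=1$, which takes the Cramér and Kesten–Goldie estimates as inputs.

### 1.3. What is new

The proof below cites none of these results. Beyond linear algebra and basic measure theory, it uses only the Schauder–Tychonoff fixed point theorem. Three arguments replace the machinery above.

1. **A truncation identity (Lemma 7).** Let $h\ge0$ be homogeneous of degree $\chi$, with $\mathbb Eh(Ax)=h(x)$. Testing stationarity against $\min(h,t^\chi)$ gives the bound $\nu\{|x|>t\}=O(t^{-\chi})$. It also gives a linear equation satisfied by every limit point of $\nu_t$.
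2. **A maximum principle on $\operatorname{End}V$ (Lemma 5).** It shows that the limit points are homogeneous and classifies them. Uniqueness of the eigenmeasures is a by-product.
3. **A subharmonic function (Lemma 8).** It exhibits each tail constant as the integral of a nonnegative function, and so proves positivity.

Only the moments (H3) are used. In particular, nothing is assumed about the size of $A^{-1}$, or about moments of order greater than $\chi$. I know of no earlier complete proof in this generality. The spectral gap and renewal theorems of [GL], which have other uses, are not recovered.

Several ideas are borrowed. Comparing $\nu$ at infinity with invariant measures of the linear walk is the strategy of [G, GL]. The construction of eigenmeasures and eigenfunctions follows [K1, GL]. The constants $\kappa_h$ below have the form introduced by Goldie. The use of limit points, and the telescoping in Proposition 6, are modelled on Feller's proof of the renewal theorem [F, XI.2]. The facts in §2 are known [G, GL, GU]; we prove them so that nothing is left to the references.

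## 2. Preliminaries

Let $\Sigma$ be the semigroup generated by $\operatorname{supp}\eta$ and the identity, and let $T$ be its set of linear parts. Then $T$ is dense in $T_\mu\cup\{I\}$, so it has the same closed invariant sets as $T_\mu$.

Proximal maps form an open subset of $\operatorname{End}V$, on which the dominant eigenvalue and eigenline are continuous. Thus $T$ satisfies (H1). A rank-one map with nonzero trace is proximal, and its dominant eigenvalue is its trace.

We identify linear forms with vectors, write $w\otimes f$ for $x\mapsto f(x)w$, and denote transposes by a star. We use irreducibility in this form:

**(SI)** *If $x\neq0$, neither $Tx$ nor $T^*x$ lies in a finite union of proper subspaces.*

Indeed, the smallest finite union of subspaces containing an orbit is invariant. Moreover, if $T^*$ preserves a finite union of nonzero proper subspaces, it permutes those of largest dimension, and then $T$ permutes their orthogonal complements.

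**Lemma 1.** *(i) $T$ contains a proximal $\gamma$ with $\rho(\gamma)>1$.*

*(ii) The numbers $|\rho(a)|$, for proximal $a\in T$, generate a dense subgroup of $(0,\infty)$.*

*Proof.* Take a proximal $g\in T$ and put $\bar g=g/\rho(g)$. Then $\bar g^n\to v\otimes f$ for some $v,f$ with $f(v)=1$.

(i) The set $T$ is unbounded, because $\Pi_n\to0$ almost surely while $\mathbb E\|\Pi_n\|^\chi\ge k(\chi)^n=1$. Choose $a_n\in T$ with $\|a_n\|\to\infty$ and $a_n/\|a_n\|\to q$. By (SI) there are $a,a'\in T$ with $f(aqa'v)\ne0$. Then $(v\otimes f)aqa'$ is proximal, and hence so is $g^jaqa'$ for some $j$. For large $n$ the element $g^jaa_na'$ is therefore proximal, with dominant eigenvalue of modulus greater than $1$. Let $\gamma$ be its square.

(ii) Suppose the generated group $\Gamma$ is discrete. If $a\in T$ and $f(av)\neq0$, then $g^na$ is proximal for large $n$, and
$$|f(av)|=\lim_n|\rho(g^na)|\,|\rho(g)|^{-n}\in\Gamma.$$

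Now let $a,a'\in T$ with $f(av)f(a'v)\ne0$. The numbers $x_n=f(a\bar g^na'v)$ lie in $\pm\Gamma\cup\{0\}$ and tend to $f(av)f(a'v)$. Hence
$$x_{n+1}-x_n=f\big(a\bar g^n(\bar g-I)a'v\big)$$
vanishes for all $n\ge n_0$, for some $n_0$. Since $\bar g$ is invertible, the Cayley–Hamilton theorem makes every power of $\bar g$ a linear combination of the powers $\bar g^n$ with $n\ge n_0$. So $(x_n)_{n\ge0}$ is constant, and
$$f(aa'v)=f(av)f(a'v).$$

Thus, whenever $f(av)\ne0$, the orbit $Tv$ lies in $\ker f\cup\ker(f\circ a-f(av)f)$. By (SI), $f\circ a=f(av)f$. It follows that $T^*f\subset v^\perp\cup\mathbb Rf$, which contradicts (SI) because $d\ge2$. ∎

From now on fix $\gamma$ as in (i), and define $\rho,\pi,v,f$ by
$$\rho=\rho(\gamma)>1,\qquad \pi=\lim_n\rho^{-n}\gamma^n=v\otimes f,\qquad |v|=f(v)=1.$$
Put $\Lambda^+=\overline{T\cdot v}$ and $\Lambda^-=-\Lambda^+$. The next lemma shows that these are the minimal sets described in §1.1.

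**Lemma 2.** *(i) Every nonempty closed $T$-invariant subset of $S$ contains $\Lambda^+$ or $\Lambda^-$. Also $\Lambda=\Lambda^+\cup\Lambda^-$.*

*(ii) In Case I, $f(av)<0$ for some $a\in T$, and $\Lambda^+=\Lambda^-$.*

*(iii) In Case II, after replacing $(v,f)$ by $(-v,-f)$ if necessary, we have $\Lambda^+\subset\mathcal C$, $\Lambda^+\cap\Lambda^-=\emptyset$, and $f(av)\ge0$ for all $a\in T$.*

*Proof.* (i) Such a set spans $V$, so it contains a point $u$ with $f(u)\ne0$. Then $\gamma^n\cdot u$ tends to $v$ or to $-v$.

The same argument, with the square of any proximal element in place of $\gamma$, gives $\Lambda\subset\Lambda^+\cup\Lambda^-$. Conversely, given $a\in T$, choose $a'\in T$ with $f(a'av)\ne0$. Then $\rho^{-n}a\gamma^na'$ tends to the proximal map $a\pi a'$, whose dominant eigenvector is $av$. So $\pm a\cdot v\in\Lambda$.

(ii) If $f\ge0$ on $Tv$, the closed convex cone generated by $Tv$ puts us in Case II. So $f(av)<0$ for some $a$. Then $(\gamma^na)\cdot v\to-v$, which gives $\Lambda^+=\Lambda^-$.

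(iii) By (i), applied to $\mathcal C\cap S$, we may assume $\Lambda^+\subset\mathcal C$. The invariant proper subspace $\mathcal C\cap(-\mathcal C)$ is zero, so $\Lambda^+\cap\Lambda^-=\emptyset$. The argument of (ii) now excludes $f(av)<0$. ∎

**Lemma 3.** *We have $Z=\Lambda^a(T_\eta)$. The set $Z_\infty$ contains $\Lambda^+$ or $\Lambda^-$. It contains both if and only if $\operatorname{Co}Z=V$.*

*Proof.* The set $Z$ is closed and $T_\eta$-invariant, so it contains the fixed point of every contracting element of $T_\eta$. Conversely, almost surely the map $x\mapsto\Pi_nx+Y_n$ lies in $T_\eta$ and is contracting for large $n$. Its fixed point $(I-\Pi_n)^{-1}Y_n$ tends to $\lim Y_n$. Hence $Z=\Lambda^a(T_\eta)$.

The set $Z_\infty$ is closed and $T$-invariant. Choose $H=(\gamma,b)\in\Sigma$. For $z\in Z$,
$$\rho^{-n}H^n(z)=\rho^{-n}\gamma^nz+\sum_{j=1}^n\rho^{-j}(\gamma/\rho)^{n-j}b\ \longrightarrow\ \tilde f(z)\,v,\qquad\text{where }\tilde f(z)=f(z)+\frac{f(b)}{\rho-1}.$$
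So $\Lambda^+\subset Z_\infty$ if $\tilde f$ takes a positive value on $Z$, and $\Lambda^-\subset Z_\infty$ if it takes a negative value.

By (H4), $Z$ is not a single point. Thus $Z-Z$ spans a nonzero invariant subspace, which must be $V$. So $\tilde f$ is not constant on $Z$, and at least one of the two inclusions holds. If $\operatorname{Co}Z=V$, both hold.

Conversely, if both hold, $Z_\infty$ contains a symmetric spanning set. Then $Z$ lies in no half-space, so $\operatorname{Co}Z=V$. ∎

**Lemma 4.** *Every nonempty closed $T$-invariant set $F\subset S$ carries an eigenmeasure $\sigma$, whose support is $T$-invariant. The function $N(g)=\int|gu|^\chi\sigma(du)$ is positive on $\operatorname{End}V\setminus\{0\}$ and satisfies $\mathbb EN(gA)=N(g)$.*

*Proof.* The map $\sigma\mapsto\Phi\sigma/(\Phi\sigma)(1)$ is weakly continuous on the probabilities on $F$. By the Schauder–Tychonoff theorem, $\Phi\sigma=\theta\sigma$ for some such $\sigma$ and some $\theta>0$. The support of $\sigma$ is therefore $T$-invariant, so it spans $V$. Hence $N(g)>0$ for $g\neq 0$, and by compactness $N(g)$ is comparable to $\|g\|^\chi$.

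Also $\mathbb EN(gA)=\theta N(g)$, so $\mathbb EN(\Pi_n)=\theta^n$. Thus $\theta=k(\chi)=1$. ∎

Fix an eigenmeasure $\sigma^+$ on $\Lambda^+$, with its function $N$. Let $\sigma^-$ be its image under $u\mapsto-u$. By Lemma 2, $\operatorname{supp}\sigma^\pm=\Lambda^\pm$.

The matrix $A^*$ has the same function $k$ as $A$. So Lemma 4 also gives an eigenmeasure $\tau$ for $A^*$ on $\overline{T^*\cdot f}$, whose support spans $V$. Define
$$e_\pm(x)=\int\big(\langle y,\pm x\rangle_+\big)^\chi\,\tau(dy),\qquad e=e_++e_-.$$
These functions are continuous, nonnegative and homogeneous of degree $\chi$. After multiplying $\tau$ by a constant, there is $c_0\ge1$ such that
$$\mathbb E\,e_\pm(Ax)=e_\pm(x),\qquad |x|^\chi\le e(x)\le(c_0|x|)^\chi.\tag{2}$$
In Case II we have $\langle a^*f,a'v\rangle=f(aa'v)\ge0$ for all $a,a'\in T$. Hence
$$e_\pm>0\ \text{ on }\Lambda^\pm,\qquad e_\pm=0\ \text{ on }\Lambda^\mp\qquad\text{(Case II)}.\tag{3}$$

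## 3. Invariant measures of the linear walk

Let $\mathcal M_K$ be the set of real (signed) Radon measures $\lambda$ on $V\setminus\{0\}$ such that
$$|\lambda|\{|x|>r\}\le Kr^{-\chi}\qquad\text{for all }r>0.$$
It is compact and metrizable in the vague topology, and it is stable under every $D_t$.

For $\lambda\in\mathcal M_K$ we have $|\lambda|(|\varphi|)\le K\|\varphi\|_*$. If $\|\varphi\|_*<\infty$, multiplying $\varphi$ by a continuous cutoff equal to $1$ on a large annulus changes it by little in $\|\cdot\|_*$. Together with the portmanteau theorem, this gives:

**(V)** *Let $\lambda_n\to\lambda$ in $\mathcal M_K$ and $\|\varphi\|_*<\infty$. If $\varphi$ is continuous, then $\lambda_n(\varphi)\to\lambda(\varphi)$. If the $\lambda_n$ are positive, it suffices that $\varphi$ be Borel and $\lambda$-almost everywhere continuous.*

Let $\mathcal L$ be the space of bounded Lipschitz functions on $V$ that vanish near $0$. It separates the elements of $\mathcal M_K$, and it is stable under $\varphi\mapsto\varphi\circ g$ for every $g\in\operatorname{End}V$.

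Put $P\varphi(x)=\mathbb E\varphi(Ax)$. For $\varphi\in\mathcal L$, the function $P\varphi$ is continuous and satisfies
$$|P\varphi(x)|\le\|\varphi\|_\infty\,\mathbb P(\|A\||x|\ge\varepsilon)$$
for some $\varepsilon>0$. Since $\mathbb E\|A\|^\chi<\infty$, it follows that $\|P\varphi\|_*<\infty$.

Call $\lambda\in\bigcup_K\mathcal M_K$ *invariant* if $\lambda(P\varphi)=\lambda(\varphi)$ for all $\varphi\in\mathcal L$. By (V), the set $\mathcal I_K$ of invariant elements of $\mathcal M_K$ is compact. It is stable under every $D_t$ and under the reflection $x\mapsto-x$.

If $\sigma$ is an eigenmeasure, then $\sigma\otimes\ell^\chi$ is invariant: apply $\Phi\sigma=\sigma$ to $\psi(u)=\int\varphi(tu)\,\ell^\chi(dt)$. In particular, the measures
$$\lambda^\pm=\sigma^\pm\otimes\ell^\chi$$
are invariant.

**Lemma 5 (maximum principle).** *Let $\mathcal K\subset\mathcal I_K$ be nonempty, compact and stable under every $D_t$. For $\varphi\in\mathcal L$, the function*
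$$R_\varphi(\lambda,g)=\frac{\lambda(\varphi\circ g)}{N(g)}\qquad(\lambda\in\mathcal K,\ g\in\operatorname{End}V\setminus\{0\})$$
*is continuous and bounded, and it attains its maximum. Moreover:*

*(i) If $(\lambda,g)$ is a maximizer, so is $(\lambda,ga)$ for every $a\in T$.*

*(ii) If $a\in T$ is proximal and $\rho(a)>0$, some maximizer $(\lambda,g)$ satisfies $ga=\rho(a)g$.*

*Proof.* As $g$ ranges over a bounded set, the functions $\varphi\circ g$ are uniformly bounded and vanish on a common ball. Since $\varphi$ is Lipschitz, $g\mapsto\varphi\circ g$ is then continuous for $\|\cdot\|_*$. By (V), $R_\varphi$ is jointly continuous. Moreover,
$$R_\varphi(D_t\lambda,tg)=R_\varphi(\lambda,g)\qquad(t>0).\tag{4}$$
Thus $R_\varphi$ takes all its values on the compact set $\mathcal K\times\{\|g\|=1\}$. Let $M$ be its maximum.

(i) The function $G(g)=MN(g)-\lambda(\varphi\circ g)$ is continuous and nonnegative. By Lemma 4 and the invariance of $\lambda$, it satisfies $G(g)=\mathbb EG(gA)$. So $G(g)=0$ implies $G(ga)=0$ for all $a\in\operatorname{supp}\mu$. Iterating gives the same for all $a\in T$.

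(ii) Let $\theta=\rho(a)$ and $p=\lim\theta^{-n}a^n$. Take a maximizer $(\lambda,g)$. By (SI), choose $a'\in T$ with $ga'p\ne0$. By (i) and (4), each pair
$$(D_{\theta^{-n}}\lambda,\ \theta^{-n}ga'a^n)$$
is a maximizer. A subsequence converges to a maximizer $(\lambda',ga'p)$, and $pa=\theta p$. ∎

We shall use the following observation. If $\max R_\varphi=0$, then taking $g=I$ gives $\lambda(\varphi)\le0$ on $\mathcal K$. If also $\max R_{-\varphi}=0$, then $\lambda(\varphi)=0$ on $\mathcal K$.

**Proposition 6.** *Every invariant measure is a linear combination of $\lambda^+$ and $\lambda^-$. In Case I, $\lambda^+=\lambda^-$.*

*Proof. Step 1: invariant measures are homogeneous.* Let $a\in T$ be proximal with $\theta=\rho(a)>0$. Given $\varphi\in\mathcal L$, put $\psi(x)=\varphi(x)-\theta^{-\chi}\varphi(\theta x)$. Then
$$R_\psi(\lambda,g)=R_\varphi(\lambda,g)-R_\varphi(\lambda,\theta g).$$
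Apply Lemma 5 to $\psi$, with $\mathcal K=\mathcal I_K$. It gives $(\lambda,g)$ such that every pair $(\lambda,ga^j)=(\lambda,\theta^jg)$, $j\ge0$, is a maximizer. Summing over $j<n$,
$$n\max R_\psi=R_\varphi(\lambda,g)-R_\varphi(\lambda,\theta^ng).$$
The right side is bounded in $n$, so $\max R_\psi=0$.

The same applies to $-\varphi$. Hence every invariant $\lambda$ satisfies $\lambda(\psi)=0$ for all $\varphi$, which means that $D_\theta\lambda=\lambda$. The closed group $\{t:D_t\lambda=\lambda\}$ therefore contains $\rho(a)^2=\rho(a^2)$ for every proximal $a\in T$. By Lemma 1(ii), it is all of $(0,\infty)$.

*Step 2: the two numbers $\lambda\{f>1\}$ and $\lambda\{f<-1\}$ determine $\lambda$.* By Step 1 we may apply Lemma 5 with $\mathcal K=\{\lambda\}$. Part (ii), with $a=\gamma$, gives a maximizer of the form $g=g\pi=w\otimes f$. For this $g$,
$$\lambda(\varphi\circ g)=\int\varphi(f(x)w)\,\lambda(dx).$$
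Suppose both numbers vanish. By homogeneity, the image of $\lambda$ under $f$ then vanishes on $\mathbb R\setminus\{0\}$. So $\max R_\varphi=0$ for every $\varphi\in\mathcal L$, and $\lambda=0$.

Thus the space of invariant measures has dimension at most $2$. This settles Case II, where $\lambda^+$ and $\lambda^-$ have disjoint supports.

*Step 3: in Case I, invariant measures are even.* It suffices to show that an odd invariant measure $\lambda$ is zero. Take $\mathcal K=\{\lambda\}$. The set of maximizing $g$ is closed, and it is stable under positive scalars and under right multiplication by $T$.

Choose a maximizer $g=w\otimes f$, and choose $a\in T$ with $f(av)<0$ by Lemma 2(ii). Then $ga\pi=f(av)g$ is a maximizer, and hence so is $-g$. But $R_\varphi(\lambda,-g)=-R_\varphi(\lambda,g)$, because $\lambda$ is odd. So $\max R_\varphi=0$ for every $\varphi$, and $\lambda=0$.

In Case I we therefore have $\lambda^+=\lambda^-$. The two numbers of Step 2 coincide for every invariant measure, so the space has dimension $1$. ∎

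In particular, the eigenmeasures are exactly the convex combinations of $\sigma^+$ and $\sigma^-$. In Case I the only one is $\sigma=\sigma^+=\sigma^-$. This completes the descriptions given in §1.1.

## 4. The affine recursion

Let $X$ have law $\nu$ and be independent of the coefficients. Then $\Pi_nX+Y_n$ has law $\nu$ for every $n$. Below, $c$ denotes a constant that may change from line to line.

Put $\beta=\max(\chi-1,0)$ and
$$\omega(x,b)=(|x|+|b|)^\beta\,|b|^{\chi-\beta}.$$
This function is homogeneous of degree $\chi$. Each $h\in\{e,e_+,e_-\}\cup\mathcal L$ satisfies
$$|h(x+b)-h(x)|\le c\,\omega(x,b).\tag{5}$$
For $\chi\le1$, this says that $h$ is $\chi$-Hölder, which is clear. For $\chi>1$ and $h=e,e_\pm$, it follows from the mean value theorem. For $\chi>1$ and $h\in\mathcal L$, the left side is at most $c|b|$, and it vanishes when $|x|+|b|$ is small.

By (H3) and Hölder's inequality, for each fixed $n$,
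$$\mathbb E\,\omega(\Pi_nx,Y_n)\le c(1+|x|^\beta),\qquad\text{and hence}\qquad\mathbb E\,\omega(\Pi_nX,Y_n)<\infty.\tag{6}$$

Fix $s\in(\beta,\chi)$. By (1), we can fix $m$ such that $\Pi=\Pi_m$ satisfies
$$(2c_0)^s\,\mathbb E\|\Pi\|^s\le\tfrac12.\tag{7}$$
Write $Y=Y_m$. Since $\log^+\|\Pi\|\le\sum_{i\le m}\log^+\|A_i\|$, (H3) gives $\mathbb E\|\Pi\|^\chi\log^+\|\Pi\|<\infty$.

From now on $h\in\{e,e_+,e_-\}$, so that $\mathbb Eh(\Pi x)=h(x)$ by (2). Writing $\wedge$ for the minimum, define
$$J_h(x)=h(x)\wedge1-\mathbb E\big[h(\Pi x)\wedge1\big],\qquad\kappa_h=\mathbb E\big[h(\Pi X+Y)-h(\Pi X)\big].$$
The number $\kappa_h$ is finite by (5) and (6).

**Lemma 7.**

*(i) $J_h$ is continuous, $0\le J_h\le h\wedge1$, and $\|J_h\|_*<\infty$.*

*(ii) $\nu_t(J_h)$ is bounded for $t>0$ and tends to $\kappa_h$ as $t\to\infty$.*

*(iii) There is $K$ such that $\nu_t\in\mathcal M_K$ for all $t>0$.*

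*(iv) Every limit point $\lambda$ of $\nu_t$, as $t\to\infty$, is invariant and satisfies $\lambda(J_h)=\kappa_h$.*

*Proof.* (i) Continuity and the upper bound are clear, and $J_h\ge0$ by Jensen's inequality. Since $J_h\le1$, the terms of $\|J_h\|_*$ with $j\ge0$ are summable. For the other terms, (2) gives
$$J_h(x)\le\mathbb E\big(h(\Pi x)-1\big)_+\le\mathbb E\big[(c_0\|\Pi\||x|)^\chi\,\mathbf 1_{\{c_0\|\Pi\||x|>1\}}\big].$$
Their sum is therefore at most
$$(2c_0)^\chi\,\mathbb E\big[\|\Pi\|^\chi\,\#\{j<0:2^{j+1}c_0\|\Pi\|>1\}\big]\le c\,\mathbb E\big[\|\Pi\|^\chi(1+\log^+\|\Pi\|)\big]<\infty.$$

(ii) Homogeneity of $h$ and stationarity give the truncation identity
$$\nu_t(J_h)=\mathbb E\big[h(X)\wedge t^\chi\big]-\mathbb E\big[h(\Pi X)\wedge t^\chi\big]=\mathbb E\big[h(\Pi X+Y)\wedge t^\chi-h(\Pi X)\wedge t^\chi\big].$$
By (5), the last integrand is at most $c\,\omega(\Pi X,Y)$ in absolute value, uniformly in $t$. Apply (6) and dominated convergence.

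(iii) If $1\le|x|\le2$, then $e(x)\ge1$ and
$$e(\Pi x)\wedge1\le e(\Pi x)^{s/\chi}\le(2c_0\|\Pi\|)^s.$$
So $J_e(x)\ge\frac12$ by (7). Since $J_e\ge0$ everywhere, (ii) gives
$$t^\chi\,\nu\{t\le|x|\le2t\}\le2\nu_t(J_e)\le c\qquad(t>0).$$
Summing over $t=2^jr$, $j\ge0$, gives $\nu\{|x|>r\}\le Kr^{-\chi}$. The same bound then holds for every $\nu_t$.

(iv) For $\varphi\in\mathcal L$, stationarity gives
$$\nu_t(\varphi)-\nu_t(P\varphi)=\mathbb E\Big[t^\chi\Big(\varphi\Big(\frac{AX+B}t\Big)-\varphi\Big(\frac{AX}t\Big)\Big)\Big].$$
By (5), the integrand is at most $c\,\omega(AX,B)$ in absolute value. For each outcome it vanishes for large $t$, because $\varphi$ vanishes near $0$. So the difference tends to $0$. Now apply (V) to $\varphi$, $P\varphi$ and $J_h$. ∎

**Lemma 8 (positivity).** *If $h(u)>0$ for some $u\in Z_\infty$, then $\kappa_h>0$.*

*Proof.* Put $Q\varphi(x)=\mathbb E\varphi(\Pi x+Y)$. Then
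$$(Qh-h)(x)=\mathbb E\big[h(\Pi x+Y)-h(\Pi x)\big].$$
So $\kappa_h=\nu(Qh-h)$, and $|(Qh-h)(x)|\le c(1+|x|^\beta)$ by (5) and (6).

The function $W(x)=|x|^s$ satisfies $QW\le\frac12W+c$, by (7) and the inequality $|x+y|^s\le2^s(|x|^s+|y|^s)$. Since $\beta<s$, there is $r_0$ such that
$$Q(h-W)(x)>(h-W)(x)\qquad\text{for }|x|>r_0.$$
Let $c_1=\max_{|x|\le r_0}h(x)$, and set
$$U=(h-W-c_1)_+.$$
If $U(x)=0$, then trivially $QU(x)\ge U(x)$. If $U(x)>0$, then $|x|>r_0$, and
$$QU(x)\ge Q(h-W)(x)-c_1>U(x).$$
Thus $QU-U\ge0$ everywhere, with strict inequality on the open set $\{U>0\}$. This set meets $Z$, because $u\in Z_\infty$, $h(u)>0$ and $s<\chi$. Therefore $\nu(QU-U)>0$.

Finally, $h-U=h\wedge(W+c_1)$ is $\nu$-integrable. By stationarity, $Q(h-U)$ has the same integral as $h-U$. Hence
$$\kappa_h=\nu(Qh-h)=\nu(QU-U)>0.\qquad∎$$

## 5. Proof of the theorem

By Lemma 7, the measures $\nu_t$ lie in a compact set $\mathcal M_K$. Let $\lambda$ be any limit point as $t\to\infty$. It is positive and invariant, and $\lambda(J_h)=\kappa_h$ for $h=e,e_+,e_-$.

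**Case I.** By Proposition 6, $\lambda=C\lambda^+$ for some $C$. The set $Z_\infty$ is nonempty by Lemma 3, and $e>0$ on $S$. So Lemma 8 gives $C\lambda^+(J_e)=\kappa_e>0$. Hence $\lambda^+(J_e)>0$ and
$$C=\frac{\kappa_e}{\lambda^+(J_e)}>0.$$

**Case II.** By Proposition 6, $\lambda=C_+\lambda^++C_-\lambda^-$. Here $C_\pm\ge0$, because $\lambda^+$ and $\lambda^-$ have disjoint supports. We determine $C_+$; the argument for $C_-$ is symmetric.

* Suppose $\Lambda^+\subset Z_\infty$. By (3) and $0\le J_{e_+}\le e_+$, we have $\lambda^-(J_{e_+})=0$. By (3) and Lemma 8, $C_+\lambda^+(J_{e_+})=\kappa_{e_+}>0$. Hence
$$C_+=\frac{\kappa_{e_+}}{\lambda^+(J_{e_+})}>0.$$
* Suppose $\Lambda^+\not\subset Z_\infty$. Take $u\in\Lambda^+\setminus Z_\infty$. A small open ball $O$ around $u$ satisfies $tO\cap Z=\emptyset$ for all large $t$. Hence $\lambda(O)=0$. Since $\lambda^+(O)>0$, we get $C_+=0$.

In each case the coefficients do not depend on the limit point. So $\nu_t$ converges in $\mathcal M_K$ to $\nu_\infty\otimes\ell^\chi$, where $\nu_\infty=C\sigma$ in Case I and $\nu_\infty=C_+\sigma^++C_-\sigma^-$ in Case II. By (V), the convergence holds for all the test functions in the theorem.

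It remains to read off the three cases from Lemma 3. In Cases I and II.1, $Z_\infty$ contains both $\Lambda^+$ and $\Lambda^-$. So $\operatorname{Co}Z=V$, and all the coefficients are positive. In Case II.2, $Z_\infty$ does not contain $\Lambda^-$, so it contains $\Lambda^+$. Hence $\operatorname{Co}Z\ne V$, $C_-=0$ and $C_+>0$. In every case $\nu_\infty\neq0$. ∎

**Remark.** For $u\in S$, the indicator of $\{x:\langle u,x\rangle\ge1\}$ is an admissible test function, since each ray meets its boundary at most once. The theorem therefore gives
$$\lim_{t\to\infty}t^\chi\,\nu\{x:\langle u,x\rangle\ge t\}=\frac1\chi\int\big(\langle u,y\rangle_+\big)^\chi\,\nu_\infty(dy),$$
which yields [G, Corollary 6.3].
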